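\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Generic contraction and hyperbolicity]{A short proof that generic contraction characterizes hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chawla, Choi and Tiozzo showed that a finitely generated group which is not virtually cyclic is hyperbolic precisely when, for some $D$, its $D$-contracting elements are generic in the Cayley graph. We give a short, self-contained proof of their dichotomy, including the exponential rates.
\end{abstract}

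\maketitle

\section{Introduction}

Fix a group $G$ and a finite generating set $S$. One may ask how much of the geometry of the Cayley graph $\Cay(G,S)$ can be read off from a typical element of $G$. When $G$ is hyperbolic, each element of infinite order moves along a geodesic line, its axis. All these lines are \emph{$D$-contracting} for a common constant $D$: a geodesic that stays more than $D$ away from the line projects to a set of diameter less than $D$. An element with such an axis is also called $D$-contracting.

Many non-hyperbolic groups have contracting elements, and Yang \cite{Yan20} proved that contracting elements are then generic. Chawla, Choi and Tiozzo discovered that the picture changes once the constant is fixed. Write $p_n(D)$ for the proportion of $D$-contracting elements in the ball of radius $n$ about the identity.

\begin{thm}[{\cite[Theorem 1.1]{CCT25}}]\label{thm:main}
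Suppose that the finitely generated group $G$ is not virtually cyclic. For every finite generating set, the following hold.
\begin{enumerate}
\item If $G$ is hyperbolic, then for some $D>0$ the proportion $p_n(D)$ tends to $1$ exponentially fast.
\item If $G$ is not hyperbolic, then for every $D>0$ the proportion $p_n(D)$ tends to $0$ exponentially fast.
\end{enumerate}
\end{thm}

\begin{cor}
Such a group is hyperbolic exactly when $p_n(D)\to 1$ for some $D$.
\end{cor}

Item (1) goes back to Gekhtman, Taylor and Tiozzo \cite{GTT18}, and the substance of the theorem is item (2). The argument of \cite{CCT25} inserts copies of a non-contracting segment, each flanked by two contracting elements chosen among three independent ones, at arbitrarily many places in a geodesic. A calculus of aligned segments shows that the insertion is injective on suitably separated sets, and the same calculus is then used to build the axis of a generic element. The non-contracting segment comes from Papasoglu's criterion for hyperbolicity \cite{Pap95}.

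The purpose of this note is to give a simpler proof. Contraction enters through a single lemma, on paths made of at most eight geodesics (Lemma \ref{lem:cross}). We make one insertion rather than many, and we need neither independent elements, nor alignment, nor Papasoglu's theorem. Item (2) is proved from the definitions, and item (1) uses only textbook facts about hyperbolic groups.

Here is the plan. Given a $D$-contracting element $g$, one can travel from $e$ to $g$ by way of $g^{-1}$ and the axis of $g$. This route avoids a definite portion of $[e,g]$, except possibly while it runs along the axis, unless conjugation shortens $g$ by a definite fraction. Elements that can be shortened in this way are exponentially rare. Segments that can be bypassed in this way are exponentially rare too: if we append to one of them a certain word of bounded length and then an arbitrary element, the product remembers where the segment ended (Proposition \ref{prop:gap}).

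\subsection*{Relation to earlier work}
Two ideas are taken from \cite{CCT25}: to insert a non-contracting segment whose endpoints cannot be avoided, and to count separately the elements for which $[e,g]$ and $[e,g^{-1}]$ fellow travel. Lemma \ref{lem:ext} is a form of Yang's extension lemma \cite{Yan19}, due to Arzhantseva and Lysenok \cite{AL02} for hyperbolic groups; we prove it by a pigeonhole argument. Proposition \ref{prop:gap} is a growth gap of the same kind as \cite[Theorem C]{Yan19}, which we do not use. Deducing a gap from the convergence of a Poincar\'e series is an established method \cite{DOP00, Yan19}, and our way of obtaining convergence imitates the decomposition of a word at the first occurrence of a pattern \cite{GO81}. Geodesic polygons are also used to describe contraction in \cite{Zbi24}. Ding and Yang \cite{DY26} recently proved growth gaps in all finitely generated acylindrically hyperbolic groups, using projection complexes and linearly many insertions.

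\subsection*{A remark on excursions}
The multiple insertions of \cite{CCT25} also give an estimate with explicit dependence on the inserted segment, which is applied there to a logarithm law for excursions. Theorem \ref{thm:main} does not need that estimate, and we do not treat excursions.

\section{Preliminaries}

Let $d$ be the word metric on $G$, let $e$ be the identity, and put $|g|=d(e,g)$. We write $B(x,r)$ for the closed ball about $x$, and $B(r)=B(e,r)$. Paths are sequences of adjacent vertices, $[x,y]$ is a geodesic from $x$ to $y$, and a \emph{line} is an isometric embedding $\gamma\colon\Z\to G$. An \emph{$m$-path} is a concatenation of at most $m$ geodesic segments. By the triangle inequality,
\begin{equation}\label{eq:through}
d(x,y)\ge d(x,q)+d(q,y)-2r\qquad\text{if $[x,y]$ meets $B(q,r)$.}
\end{equation}
For a line $\gamma$ we choose a function $\pi\colon G\to\Z$ such that $\gamma(\pi(x))$ is a point of $\gamma$ nearest to $x$. Then
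\begin{equation}\label{eq:proj}
|\pi(x)-i|\le 2\,d(x,\gamma(i))\qquad\text{for all $x\in G$ and $i\in\Z$.}
\end{equation}

\begin{definition}
A line $\gamma$ is \emph{$D$-contracting} if every geodesic at distance greater than $D$ from $\gamma$ has nearest point projection to $\gamma$ of diameter less than $D$. An \emph{axis} of $g\in G$ is a line at finite Hausdorff distance from $\langle g\rangle$. The element $g$ is \emph{$D$-contracting} if one of its axes is.
\end{definition}

Translating or reversing a line preserves this property, and so does increasing $D$. We therefore take $D$ to be a positive integer, and we set $E=5D$.

\begin{lem}\label{lem:cross}
Let $\gamma$ be a $D$-contracting line. If $\pi(x)\le i-E$ and $\pi(y)\ge i+E$, then every $8$-path joining $x$ and $y$ meets $B(\gamma(i),E)$.
\end{lem}

\begin{proof}
Take a shortest subpath $\alpha$ whose endpoints $u,v$ satisfy $\pi(u)\le i-4D$ and $\pi(v)\ge i+4D$. Its interior vertices $w$ satisfy $|\pi(w)-i|<4D$. Along one of the at most eight geodesics forming $\alpha$, the function $\pi$ changes by at least $D$. So some vertex of $\alpha$ is within $D$ of $\gamma$. If $\alpha$ were a single edge, this would give $8D\le\pi(v)-\pi(u)\le 2D+2$, which is false. Hence some interior vertex $w$ is within $D+1$ of $\gamma$, and $d(w,\gamma(i))\le (D+1)+(4D-1)=E$.
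\end{proof}

\begin{cor}\label{cor:axis}
If $\gamma$ is a $D$-contracting axis of $g$, then $d(g^{\pm1},\gamma)\le d(e,\gamma)+E$.
\end{cor}

\begin{proof}
The line $g^{\mp1}\gamma$ is at finite Hausdorff distance from $\gamma$, so by \eqref{eq:proj} the function $\pi$ is unbounded above and below on it. By Lemma \ref{lem:cross} it passes within $E$ of $\gamma(\pi(e))$. Thus $d(g^{\pm1},\gamma)=d(e,g^{\mp1}\gamma)\le d(e,\gamma)+E$.
\end{proof}

The next lemma is our only use of non-hyperbolicity.

\begin{lem}\label{lem:bad}
If $G$ is not hyperbolic, then for each $r>0$ there is $f\in G$ such that no $D$-contracting line passes within $r$ of both $e$ and $f$.
\end{lem}

\begin{proof}
Suppose that this fails for some $r$, and consider a geodesic triangle with corners $x,y,z$. By translation, some $D$-contracting line $\gamma$ passes within $r$ of $x$ and $y$. Orient it so that $\pi(x)\le\pi(y)$. For $\pi(x)\le i\le\pi(y)$, the ball $B(\gamma(i),r+E)$ meets every $2$-path from $x$ to $y$, since either it contains $x$ or $y$, or Lemma \ref{lem:cross} applies.

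Given $v\in[x,y]$, take $i=\min\{\pi(x)+d(x,v),\pi(y)\}$. Since $\pi(y)-\pi(x)\ge d(x,y)-2r$, we have $|d(x,\gamma(i))-d(x,v)|\le 3r$. The ball above contains points $v'\in[x,y]$ and $v''\in[x,z]\cup[z,y]$. Then $d(v,v')=|d(x,v)-d(x,v')|\le 4r+E$, so $d(v,v'')\le 6r+3E$. Thus triangles are uniformly slim and $G$ is hyperbolic.
\end{proof}

\begin{lem}\label{lem:ext}
Suppose that $G$ is not virtually cyclic and has a $D$-contracting element. Then there is an integer $R>0$ with the following property. For all $x,y\in G$ there is $t\in B(R)$ such that every $8$-path from $e$ to $xty$ meets $B(x,R)$.
\end{lem}

\begin{proof}
Let $h$ be $D$-contracting, and let $\gamma$ be a translate of a $D$-contracting axis of $h$ with $\gamma(0)=e$. The subgroup $\langle h\rangle$ is infinite and has infinitely many cosets, and a coset $c\langle h\rangle$ has at least $(n-|c|)/|h|$ elements in $B(n)$. Hence $\#B(n)/n\to\infty$. Fix $n$ with
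\[
\#B(n)>(3n+2E+1)\,\#B(E),
\]
and put $C=3n+3E$ and $T=B(\gamma(2n+3E),n)\subseteq B(C)$.

We claim that $\pi(by)>E$ for some $b\in T$. Fix a geodesic $[e,y]$. Every $b\in T$ has $\pi(b)\ge 3E$ by \eqref{eq:proj}. So if $\pi(by)\le E$, then $b[e,y]$ meets $B(\gamma(2E),E)$ by Lemma \ref{lem:cross}. The element $b^{-1}\gamma(2E)$, which has length at most $3n+E$, then lies within $E$ of one of the first $3n+2E+1$ vertices of $[e,y]$. By the choice of $n$ this holds for fewer than $\#T$ elements $b$, and the claim follows.

Reversing $\gamma$, we find in the same way $a\in B(C)$ with $\pi(ax^{-1})<-E$. By Lemma \ref{lem:cross}, every $8$-path from $ax^{-1}$ to $by$ meets $B(E)$. Translating by $xa^{-1}$, we see that every $8$-path from $e$ to $xa^{-1}by$ meets $B(xa^{-1},E)\subseteq B(x,2C)$. Take $R=2C$ and $t=a^{-1}b$.
\end{proof}

\begin{cor}\label{cor:insert}
In the setting of Lemma \ref{lem:ext}, let $|f|>7R$. For all $x,y\in G$ there are $s,t\in B(R)$ such that $|xsf|>|x|$ and every $7$-path from $e$ to $xsfty$ meets both $B(x,R)$ and $B(xsf,R)$.
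\end{cor}

\begin{proof}
Apply Lemma \ref{lem:ext} to $(f,y)$ to get $t$, and then to $(x,fty)$ to get $s$. Put $q=xsf$ and $g=qty$. Every $8$-path from $e$ to $g$ meets $B(x,R)$, and every $8$-path from $xs$ to $g$ meets $B(q,R)$. Using \eqref{eq:through} twice,
\[
|g|\ge |x|+d(xs,g)-3R\ge |x|+|f|+d(q,g)-5R .
\]
Hence $|q|\ge|g|-d(q,g)>|x|+2R$. The geodesic $[xs,e]$ lies in $B(|x|+R)$, so it misses $B(q,R)$. Following it by any $7$-path from $e$ to $g$ gives an $8$-path from $xs$ to $g$, so that $7$-path meets $B(q,R)$.
\end{proof}

\section{Counting}

Let $\lambda=\lim_n \#B(n)^{1/n}\ge1$. As $\#B(n)$ is submultiplicative, Fekete's lemma shows that the limit exists and that $\#B(n)\ge\lambda^n$. Also $\#B(n)=O(\mu^n)$ for every $\mu>\lambda$. Call a subset of $G$ \emph{negligible} if it has $O(\theta^n)$ elements of length $n$ for some $\theta<\lambda$. When $\lambda>1$, the proportion of $B(n)$ occupied by a negligible set decays exponentially.

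For each $g\in G$ fix a geodesic $\sigma=\sigma_g$ with $\sigma(0)=e$ and $\sigma(n)=g$, where $n=|g|$. Note that $i\mapsto g^{-1}\sigma(n-i)$ is a geodesic from $e$ to $g^{-1}$. We say that $g$ is \emph{$r$-folded} if
\[
d\big(\sigma(j),\,g^{-1}\sigma(n-j)\big)\le r\qquad\text{for some $j$ with $\lfloor n/5\rfloor\le j\le n/2$.}
\]

\begin{lem}\label{lem:folded}
If $\lambda>1$, then for each $r$ the set of $r$-folded elements is negligible.
\end{lem}

\begin{proof}
Let $g$ and $j$ be as above and put $u=\sigma(j)$. Since $gu$ is within $r$ of $\sigma(n-j)$, we have $|u^{-1}gu|=d(u,gu)\le n-2j+r$. The pair $(u,u^{-1}gu)$ determines $g$. So for $\mu>\lambda$, the number of $r$-folded elements of length $n$ is at most
\[
\sum_{\lfloor n/5\rfloor\le j\le n/2}\#B(j)\,\#B(n-2j+r)=O(\mu^{4n/5}).
\]
Choose $\mu$ with $\mu^{4/5}<\lambda$.
\end{proof}

For the next definition and proposition, assume that $G$ is not hyperbolic and has a $D$-contracting element. Let $R$ be given by Lemma \ref{lem:ext}.

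\begin{definition}\label{def:bypass}
A geodesic segment $\tau$ is \emph{bypassed} if there are a geodesic $[a,b]$ containing $\tau$, a $4$-path $\alpha$ from $a$ to $b$, and a $D$-contracting line $\gamma$, such that every vertex of $\alpha$ within $2R$ of $\tau$ lies on $\gamma$.
\end{definition}

Let $\A$ be the set of $x\in G$ joined to $e$ by some bypassed geodesic, and let $\A_n=\{x\in\A:|x|=n\}$. Translates and subsegments of bypassed segments are bypassed, so
\begin{equation}\label{eq:submult}
\#\A_{m+n}\le\#\A_m\cdot\#\A_n .
\end{equation}
Every segment $\tau$ of a $D$-contracting line is bypassed, with $\alpha=[a,b]=\tau$. Thus no $\A_n$ is empty.

\begin{prop}\label{prop:gap}
The set $\A$ is negligible, and $\lambda>1$.
\end{prop}

\begin{proof}
Take $f$ from Lemma \ref{lem:bad} with $r=7R$. Some $D$-contracting line passes through $e$, so $|f|>7R$. Put $M=|f|+4R$ and $\A'=\A\setminus B(3R)$. Choosing $s,t$ for each pair $(x,y)$ by Corollary \ref{cor:insert}, define
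\[
F\colon\A'\times G\to G,\qquad F(x,y)=xsfty .
\]

\emph{We claim that if $F(x,y)=F(x',y')=g$, then $|x'|\le|x|+M$.} Suppose not. Let $\tau$ be a bypassed geodesic from $e$ to $x'$, with $[a,b]$, $\alpha$, $\gamma$ as in Definition \ref{def:bypass} and with $a,e,x',b$ in this order. Let $q$ be either $x$ or $xsf$, where $s$ belongs to the pair $(x,y)$. Then $3R<|q|<|x'|-3R$, so
\begin{equation}\label{eq:range}
2R<|v|<|x'|-2R\qquad\text{for all } v\in B(q,R).
\end{equation}
Recall that every $7$-path from $e$ to $g$ meets $B(q,R)$. The following three geodesics miss this ball.
\begin{itemize}
\item The subsegment $[x',b]$ misses it by \eqref{eq:range}, since its vertices have length at least $|x'|$.
\item Any geodesic $[x',g]$ misses it by \eqref{eq:range}. Indeed, $[e,g]$ meets $B(x',R)$, so by \eqref{eq:through} the vertices of $[x',g]$ have length at least $|g|-d(x',g)\ge|x'|-2R$.
\item The subsegment $[a,e]$ misses it. Indeed, the $2$-path $\tau\cup[x',g]$ meets the ball, necessarily at a vertex $v$ of $\tau$, and every vertex of $[a,e]$ is at distance at least $|v|>2R$ from $v$.
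\end{itemize}
So the $7$-path $[e,a]\cup\alpha\cup[b,x']\cup[x',g]$ meets $B(q,R)$ at a vertex of $\alpha$. That vertex is within $2R$ of $v\in\tau$, hence lies on $\gamma$. We have shown that $\gamma$ passes within $R$ of both $x$ and $xsf$. Then $(xs)^{-1}\gamma$ passes within $2R$ of both $e$ and $f$, contrary to the choice of $f$. This proves the claim.

Now fix $g$ and a geodesic $[e,g]$. All $x$ that occur in pairs $(x,y)\in F^{-1}(g)$ lie within $R$ of $[e,g]$, and by the claim their lengths differ by at most $M$. So they lie within $R$ of a set of at most $M+2R+1$ vertices. As $x,s,t$ and $g$ determine $y$, each fiber of $F$ has at most $K=(M+2R+1)\,(\#B(R))^3$ elements.

For $0<z<1/\lambda$, the series $P(z)=\sum_{g\in G}z^{|g|}$ converges. Since $z<1$ and $|F(x,y)|\le|x|+|y|+M$,
\[
z^M\Big(\sum_{x\in\A'}z^{|x|}\Big)P(z)\le\sum_{(x,y)\in\A'\times G}z^{|F(x,y)|}\le K\,P(z).
\]
Cancelling $P(z)$ and letting $z\to1/\lambda$ gives $\sum_{x\in\A'}\lambda^{-|x|}<\infty$. In particular $\#\A_m<\lambda^m$ for some $m\ge1$. Put $\theta=(\#\A_m)^{1/m}$. Then $1\le\theta<\lambda$, and $\#\A_n=O(\theta^n)$ by \eqref{eq:submult}.
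\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (-3.5,1.8) -- (6,1.8) node[right] {$\gamma$};
\draw[line width=1.6mm, black!30] (1,0) -- (2,0);
\draw (0,0) -- (5,0);
\draw[dashed] (0,0) -- (-2.6,0.3) -- (-2.6,1.72) -- (5,1.72) -- (5,0);
\fill (0,0) circle (0.05) node[below] {$e$};
\fill (5,0) circle (0.05) node[below] {$g$};
\fill (-2.6,0.3) circle (0.05) node[left] {$g^{-1}$};
\fill (-2.6,1.8) circle (0.05) node[above] {$p_-$};
\fill (5,1.8) circle (0.05) node[above] {$p_+$};
\node at (1.5,-0.3) {$\tau$};
\node at (3.5,-0.3) {$\sigma$};
\node at (5.3,0.9) {$\alpha$};
\end{tikzpicture}
\caption{Unless $g$ is folded, the dashed $4$-path $\alpha$ can come near $\tau$ only while it runs along the axis.}
\label{fig:pentagon}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with item (2), and may assume that $G$ has a $D$-contracting element. Let $g$ have a $D$-contracting axis $\gamma$ and length $n>5(4R+E)$. Put $\sigma=\sigma_g$ and $k=\lfloor n/5\rfloor$, and let $\tau$ be the part of $\sigma$ from $\sigma(k)$ to $\sigma(2k)$. We show that either $\tau$ is bypassed or $g$ is $4R$-folded.

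Let $p_\pm$ be points of $\gamma$ nearest to $g^{\pm1}$. Let $\alpha$ be the $4$-path that runs from $e$ to $g^{-1}$ along $g^{-1}\sigma$, then to $p_-$, then along $\gamma$ to $p_+$, and finally to $g$ (Figure \ref{fig:pentagon}). If $\tau$ is not bypassed, then some vertex $v\notin\gamma$ of $\alpha$ is within $2R$ of a point $\sigma(j)$ with $k\le j\le 2k$. If $v$ were on $[g^{\pm1},p_\pm]$, Corollary \ref{cor:axis} would give
\[
d(e,\gamma)+E\ge d(g^{\pm1},\gamma)=d(g^{\pm1},v)+d(v,\gamma)\ge\big(n-|v|\big)+\big(d(e,\gamma)-|v|\big).
\]
Then $n\le 2|v|+E\le 4n/5+4R+E$, contrary to our assumption on $n$. So $v=g^{-1}\sigma(n-i)$, where $i=|v|$ differs from $j$ by at most $2R$. Hence $d(\sigma(j),g^{-1}\sigma(n-j))\le 4R$, and $g$ is $4R$-folded.

By Proposition \ref{prop:gap} we have $\lambda>1$ and $\#\A_k=O(\theta^k)$ with $\theta<\lambda$. The $4R$-folded elements are negligible by Lemma \ref{lem:folded}. If $\tau$ is bypassed, then $g\in B(k)\cdot\A_k\cdot B(n-2k)$, and this set has $O(\mu^{4n/5}\theta^{n/5})$ elements for every $\mu>\lambda$. When $\mu$ is close to $\lambda$ we have $\mu^{4/5}\theta^{1/5}<\lambda$. So the $D$-contracting elements are negligible, which proves item (2).

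For item (1), let $G$ be hyperbolic. We use three standard facts.
\begin{itemize}
\item Triangles are $\delta$-thin for some integer $\delta$. That is, for $j\le\frac12(|x|+|y|-d(x,y))$, the points at distance $j$ from $e$ on any geodesics $[e,x]$ and $[e,y]$ are within $\delta$ of each other \cite[III.H.1.17]{BH99}.
\item Every element of infinite order has an axis. Its powers form a quasigeodesic \cite[III.$\Gamma$.3.10]{BH99}, which is at finite Hausdorff distance from a line by \cite[III.H.1.7]{BH99} and local finiteness.
\item Not being virtually cyclic, $G$ contains a free group of rank two \cite[Chapter 8]{GH90}. Hence $\lambda>1$.
\end{itemize}

Every line $\gamma$ is $D$-contracting for $D=8\delta+2$. To see this, let $p,q$ be points of $\gamma$ nearest to $x,y$, with $d(p,q)\ge D$. Choose $w\in\gamma$ between $p$ and $q$ and more than $4\delta$ from both. It is within $2\delta$ of a point $v$ of $[p,x]\cup[x,y]\cup[y,q]$. If $v\in[p,x]$, then $d(v,p)\le d(v,w)$ and so $d(w,p)\le4\delta$, which is false. Likewise $v\notin[y,q]$. So $[x,y]$ comes within $2\delta$ of $\gamma$.

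Thus all elements of infinite order are $D$-contracting. Let $g$ have finite order and length $n$, and let $h$ be a power of $g$ of maximal length. Then $d(g^{\pm1},h)\le|h|$, so $\frac12(n+|h|-d(g^{\pm1},h))\ge n/2$. For $j=\lfloor n/2\rfloor$, both $\sigma_g(j)$ and $g^{-1}\sigma_g(n-j)$ are therefore within $\delta$ of $\sigma_h(j)$. So every element of finite order is $2\delta$-folded, and Lemma \ref{lem:folded} completes the proof.
\end{proof}

\begin{thebibliography}{DOP00}

\bibitem[AL02]{AL02}
G.~N. Arzhantseva and I.~G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. \textbf{241} (2002), 597--611.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CCT25]{CCT25}
K.~Chawla, I.~Choi and G.~Tiozzo, \emph{Genericity of contracting geodesics in groups}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/902; arXiv:2308.01877.

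\bibitem[DOP00]{DOP00}
F.~Dal'bo, J.-P. Otal and M.~Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. \textbf{118} (2000), 109--124.

\bibitem[DY26]{DY26}
L.~Ding and W.~Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[GH90]{GH90}
\'E.~Ghys and P.~de~la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[GO81]{GO81}
L.~J. Guibas and A.~M. Odlyzko, \emph{String overlaps, pattern matching, and nontransitive games}, J. Combin. Theory Ser. A \textbf{30} (1981), 183--208.

\bibitem[GTT18]{GTT18}
I.~Gekhtman, S.~J. Taylor and G.~Tiozzo, \emph{Counting loxodromics for hyperbolic actions}, J. Topol. \textbf{11} (2018), 379--419.

\bibitem[Pap95]{Pap95}
P.~Papasoglu, \emph{Strongly geodesically automatic groups are hyperbolic}, Invent. Math. \textbf{121} (1995), 323--334.

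\bibitem[Yan19]{Yan19}
W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019), no.~23, 7259--7323.

\bibitem[Yan20]{Yan20}
W.~Yang, \emph{Genericity of contracting elements in groups}, Math. Ann. \textbf{376} (2020), 823--861.

\bibitem[Zbi24]{Zbi24}
S.~Zbinden, \emph{Hyperbolic spaces that detect all strongly-contracting directions}, preprint, 2024.

\end{thebibliography}

\end{document}
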